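\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\fL}{\mathfrak L}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{subsection}

\title[Harnack inequality for nonsymmetric kernels]{A short proof of the
Harnack inequality for fully nonlinear integro-differential operators with
nonsymmetric positive kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the Harnack inequality of Kim and Lee
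for fully nonlinear integro-differential equations with nonsymmetric kernels,
with a constant that stays bounded as the order $\sigma$ tends to $2$. We widen
Gaussians of fixed height until they touch the solution, and apply Vitali's
lemma at the contact points. No Alexandroff--Bakelman--Pucci estimate, envelope,
Calder\'on--Zygmund or ink-spots lemma, or $L^\epsilon$ estimate is used.
For $\sigma>1$ we obtain their theorem exactly as stated. For $\sigma\le1$ we
prove it with a constant that depends on the size of the drift, and we show
that the original statement, which omits this dependence, is false.
H\"older and $C^{1,\alpha}$ estimates are derived as well.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the interior regularity of viscosity solutions to
equations built from the \emph{integro-differential operators}
\[
\cL u(x)=\int_{\R^n}\bigl[u(x+y)-u(x)-(\nabla u(x)\cdot y)\chi_{B_1}(y)\bigr]
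K(y)\,dy ,
\]
where $K$ need not be even. Control problems and games for jump processes lead
to nonlinear combinations such as
$\cI u=\inf_\beta\sup_\alpha\cL_{\alpha\beta}u$. For uneven kernels the
gradient term does not cancel, and on small balls it acts as a drift.

\subsection{Operators}
Fix $0<\lambda\le\Lambda$, $0<\sigma_0\le\sigma<2$ and $b\ge0$. A constant is
\emph{universal} if it depends only on $n,\lambda,\Lambda,\sigma_0$ and $b$.
The letters $C,c$ denote positive universal constants unless stated otherwise.
Put $\omega_n=|S^{n-1}|$ and
\[
d\nu(y)=\frac{2-\sigma}{|y|^{n+\sigma}}\,dy,\qquad\text{so that}\qquad
\int_{\R^n}\min\{|y|^2,1\}\,d\nu=\frac{2\omega_n}{\sigma}\le C .
\]
The class $\fL_0$ consists of the operators $\cL$ with
$\lambda\,d\nu\le K\,dy\le\Lambda\,d\nu$. Let $F(t)=\lambda t^+-\Lambda t^-$.
For $r>0$ and $q\in\R^n$ set
\begin{gather*}
\mu_r(u,x,y;q)=u(x+y)-u(x)-(q\cdot y)\chi_{B_r}(y),\\
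\cM_r^-u(x;q)=\int_{\R^n}F\bigl(\mu_r(u,x,y;q)\bigr)\,d\nu(y),\qquad
\cM_r^+u(x;q)=-\cM_r^-[-u](x;-q),\\
\cP_r^\pm u(x;q)=\cM_r^\pm u(x;q)\pm b\,r^{1-\sigma}|q| .
\end{gather*}
We omit $q$ when $q=\nabla u(x)$. Thus $\cM_1^\pm$ are the extremal operators
$\cM^\pm_{\fL_0}$ of the class $\fL_0$.

Whenever $u$ is said to satisfy an equation or inequality in an open set
$\Omega$, it is bounded and measurable on $\R^n$ and continuous in $\Omega$,
and the viscosity sense is meant. That is, $\cI u\le f$ holds if
$\cI\tilde u(x)\le f$ whenever a $C^2$ function $\vp$ touches $u$ from below at
$x$ in a ball $B_\delta(x)\Subset\Omega$, and $\tilde u$ equals $\vp$ in that
ball and $u$ elsewhere. Subsolutions are defined symmetrically. By monotone
convergence as $\delta\to0$, the inequality $\cP_r^-u\le f$ is equivalent to
\begin{equation}\label{visc}
\cP_r^-u(x;\nabla\vp(x))\le f\quad\text{for all such $\vp$ and $x$.}
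\end{equation}

\begin{definition}
We write $\cP^-u\le f$ in $B_R(z)$ if $\cP_r^-u\le f$ in $B_R(z)$ for every
$r\in(0,R]$. The inequality $\cP^+u\ge-f$ is understood in the same way.
\end{definition}

These conditions pass to smaller balls. They also rescale, because
\begin{equation}\label{scale}
v(x)=u(z+\rho x)\quad\Longrightarrow\quad
\cP_r^\pm v(x)=\rho^\sigma\,\cP^\pm_{r\rho}u(z+\rho x).
\end{equation}
Since $F$ is $\Lambda$-Lipschitz, we have
\begin{equation}\label{radius}
|\cM_r^\pm u(x;q)-\cM_1^\pm u(x;q)|
\le(2-\sigma)\Lambda\omega_n|q|\,\Bigl|\int_r^1s^{-\sigma}ds\Bigr| .
\end{equation}
In particular, if $\sigma_0>1$ and $b=2\Lambda\omega_n/(\sigma_0-1)$, then
\begin{equation}\label{subcrit}
\cP_r^-\le\cM^-_{\fL_0}\le\cM^+_{\fL_0}\le\cP_r^+\qquad\text{for all }0<r\le2 .
\end{equation}

For $\sigma\le1$, Kim and Lee \cite{KL} work with the operators
\[
\cM^\pm_{\fL_0,R,\eta}u=\cM_R^\pm u\pm D_R^\pm(\nabla u),\qquad
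D_R^\pm(q)=\cB_R^\pm(q)+(2-\sigma)CR^{1-\sigma}|q|,
\]
where each of $\cB_R^\pm$ is homogeneous of degree one and negative on at least
a fraction $\eta$ of the unit sphere.

\subsection{Main equation}
If $\cI$ is elliptic with respect to $\fL_0$ and $|\cI0|\le C_0R^{-\sigma}$,
then a solution of $\cI u=0$ in $B_{2R}$ satisfies
\begin{equation}\label{mainA}
\cM^-_{\fL_0}u\le C_0R^{-\sigma},\qquad
\cM^+_{\fL_0}u\ge-C_0R^{-\sigma}\qquad\text{in }B_{2R}.
\end{equation}
For $\sigma\le1$ this is replaced in \cite{KL} by
\begin{equation}\label{mainB}
\cM^-_{\fL_0,R,\eta}u\le C_0R^{-\sigma},\qquad
\cM^+_{\fL_0,R,\eta}u\ge-C_0R^{-\sigma}\qquad\text{in }B_{2R}.
\end{equation}
The main result \cite[Theorem 4.1.1]{KL} asserts that, for $u$ positive on
$\R^n$ and $0<R\le R_0<1$,
\begin{equation}\label{H}
\sup_{B_{R/2}}u\le C\Bigl(\inf_{B_{R/2}}u+C_0\Bigr).
\end{equation}
Under \eqref{mainA} with $1<\sigma_0<\sigma<2$, the constant depends only on
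$n,\lambda,\Lambda,\sigma_0$. We prove this as stated.

Under \eqref{mainB} with $\sigma\le1$, the constant is said to depend only on
$n,\lambda,\Lambda,\sigma,\eta$. \emph{This part is false as stated}, even for
one fixed linear operator (Proposition \ref{counter}). We prove it with the
dependence on $\eta$ replaced by dependence on a number $b$ such that
$D_R^\pm(q)\le bR^{1-\sigma}|q|$. No sign condition on $\cB_R^\pm$ is then
needed.

\subsection{Known results and key observations}
A Harnack inequality that is uniform as $\sigma\to2$ is a nonlocal extension of
the theorem of Krylov and Safonov \cite{KS}. The first one, for even kernels,
is due to Caffarelli and Silvestre \cite{CS}. Their nonlocal
Alexandroff--Bakelman--Pucci (ABP) estimate was adapted to uneven kernels by Kim
and Lee \cite{KL0,KL}, Chang-Lara \cite{Ch}, and Chang-Lara and D\'avila
\cite{CD}. The bound on the drift at every scale that is built into $\cP^\pm$
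comes from \cite{Ch,CD}. The work closest to ours is that of Schwab and
Silvestre \cite{SS}. They prove a weak Harnack inequality with the convex
envelope replaced by an inf-convolution, following Cabr\'e \cite{C}, Savin
\cite{Sav}, and Imbert and Silvestre \cite{IS}.

All these nonlocal proofs work in two stages. First comes a measure estimate at
a fixed scale, which involves a covering argument and is combined with a
barrier. Then a Calder\'on--Zygmund or ink-spots lemma is iterated to give the
$L^\epsilon$ estimate. For second order equations, Mooney \cite{M} and Sen
\cite{Sen} avoid coverings by an induction on envelopes of paraboloids. They
rely on the area formula and on a Hessian bound at contact points, which an
equation of order $\sigma<2$ does not provide.

We replace both stages by one inequality, Lemma \ref{key}: a normalized
nonnegative supersolution satisfies
\[
|\{u>1\}\cap B_1|\le C\,|\{\ve<u\le M\}\cap B_5| .
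\]
The observations behind it are these.

$\bullet$ Centre a Gaussian of fixed height at a point of $\{u>1\}$, and
\emph{widen} it until it touches $u$. A Gaussian is a strict subsolution where
it is small, so the contact occurs at a height between $\ve$ and $1$.

$\bullet$ Two Gaussians of equal height are compared through a quadratic
polynomial. Its gradient at a zero measures the distance between the centres.
So Vitali's lemma can be applied to Gaussians of all widths at once.

$\bullet$ The sets $\{\ve t<u\le Mt\}$ are disjoint along a geometric sequence
of levels $t$, so their measures can simply be added. The resulting decay of
$|\{u>t\}|$ is only logarithmic, but this is enough.

To our knowledge the first two points are new. The other ingredients are
borrowed. Section \ref{contact} follows \cite{CS}. Centring test functions on an
upper level set comes from \cite{IS}, and the Gaussian barrier goes back to
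Hopf. Adding the measures of intermediate sets is De Giorgi's device \cite{D}.
The passage from a growth lemma to the Harnack inequality is that of Landis and
of Krylov and Safonov \cite{L,KS,Saf}, with tails treated as in \cite{CS}.

\subsection{Outline of paper}
Section \ref{contact} records what the equation gives at a contact point.
Section \ref{decay} proves the key inequality and the growth lemma. The Harnack
inequality is proved in Section \ref{harnack}; up to that point the only quoted
result is Vitali's covering lemma. The rest of Section \ref{reg} contains the
H\"older and $C^{1,\alpha}$ estimates and the counterexample.

\section{A nonlocal contact estimate}\label{contact}

\subsection{The equation at a contact point}
Both parts of the next lemma follow at once from \eqref{visc} and
\begin{equation}\label{F}
F(t)+\lambda a\le F(t+a)\le F(t)+\Lambda a\qquad(t\in\R,\ a\ge0).
\end{equation}

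\begin{lemma}\label{touch}
Let $\cP_\rho^-u\le f$ in $\Omega$, where $f$ is a constant.

$(a)$ If $\vp\in C^2(\R^n)$ is bounded, $\vp\le u$ on $\R^n$, and
$\vp(x)=u(x)$ at some $x\in\Omega$, then
\[
\cP_\rho^-\vp(x)+\lambda\int_{\R^n}(u-\vp)(x+y)\,d\nu(y)\le f .
\]

$(b)$ If $u\ge0$ in $\Omega$, then
$\cP_\rho^-u^+\le f+\Lambda\sup_{x\in\Omega}\int_{\R^n}u^-(x+y)\,d\nu(y)$
in $\Omega$.
\end{lemma}

\begin{proof}
In $(a)$ we have $\mu_\rho(u,x,y;\nabla\vp(x))=\mu_\rho(\vp,x,y)+(u-\vp)(x+y)$.
In $(b)$ the functions $u$ and $u^+$ have the same test functions in $\Omega$,
and $\mu_\rho(u^+,x,y;q)=\mu_\rho(u,x,y;q)+u^-(x+y)$ there.
\end{proof}

\subsection{Choice of a radius}
The factor $2-\sigma$ in $\nu$ is compensated by integrating over all radii.

\begin{lemma}\label{good}
Let $g\ge0$ and $\int g\,d\nu\le A\rho^{-\sigma}$, where $A,\rho>0$. Then
$\int_{B_s}g\,dy\le16A\,s^{n+2}\rho^{-2}$ for some $s\in(0,\rho/4]$.
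\end{lemma}

\begin{proof}
Otherwise Fubini's theorem gives
\[
\int g\,d\nu=(2-\sigma)(n+\sigma)\int_0^\infty\Bigl(\int_{B_s}g\,dy\Bigr)
\frac{ds}{s^{n+\sigma+1}}
>\frac{16A}{\rho^2}\Bigl(\frac\rho4\Bigr)^{2-\sigma}\ge A\rho^{-\sigma}.
\qedhere
\]
\end{proof}

\section{Decay estimate of upper level sets}\label{decay}

\subsection{Special functions}
For $p\ge2$ put
\[
\ve=e^{-p},\qquad\Phi(x)=e^{-p|x|^2}-\ve,\qquad
\Phi_{z,\rho}(x)=\Phi\Bigl(\frac{x-z}\rho\Bigr).
\]
Then $\Phi<1$ everywhere, $\Phi>\ve$ on $\overline B_{3/4}$, and $\Phi<0$
outside $\overline B_1$. The next lemma fixes $p$ for the rest of the paper.

\begin{lemma}\label{barrier}
There is a universal $p\ge2$ such that $\cP_1^-\Phi\ge-C$ on $\R^n$ and
$\cP_1^-\Phi(x)>16\ve$ for $1/2\le|x|\le1$.
\end{lemma}

\begin{proof}
Let $t=-2p\,x\cdot y-p|y|^2$. The quantity $e^{p|x|^2}\mu_1(\Phi,x,y)$ equals
$e^t-1-t-p|y|^2$ if $|y|<1$, and is at least $-1$ otherwise. Since
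$e^t-1-t\ge(t^+)^2/2$, we get from \eqref{F} that
\[
e^{p|x|^2}\cP_1^-\Phi(x)\ge\frac\lambda2\int_{B_1}(t^+)^2\,d\nu(y)-Cp\,(1+|x|),
\]
with $C$ independent of $p$. If $1/2\le|x|\le1$, then $t\ge p|y|/4$ on the
sector $S=\{y\in B_{1/4}:x\cdot y\le-|x||y|/2\}$, and
$\int_S|y|^2d\nu=c(n)4^{\sigma-2}\ge c(n)/16$. The right side is then at least
$cp^2-Cp$, which exceeds $16$ for a universal $p$. For this $p$ the same display
gives the global lower bound.
\end{proof}

\begin{lemma}\label{two}
Let $\vp=\Phi_{z,\rho}$ and $\vp'=\Phi_{z',\rho'}$. Suppose that
$\vp(\xi)=\vp'(\xi)$, that $B_r(\xi)\subset B_\rho(z)$, and that
$\int_{B_r(\xi)}(\vp'-\vp)^+\le A\,r^{n+2}\rho^{-2}$. Then
\[
\min\{|z-z'|,\ |z-\xi|,\ |z'-\xi|\}\le C(1+A)\,r .
\]
\end{lemma}

\begin{proof}
Let $\kappa=\rho/\rho'$ and $h(y)=|y-z|^2-\kappa^2|y-z'|^2$. Then
\[
(\vp'-\vp)(y)=e^{-p|y-z|^2/\rho^2}\bigl(e^{p\,h(y)/\rho^2}-1\bigr).
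\]
Hence $h(\xi)=0$ and $\int_{B_r(\xi)}h^+\le e^pA\,r^{n+2}$. Put $v=\xi-z$ and
$v'=\xi-z'$. Then $|v|=\kappa|v'|$, and therefore
\[
|v-\kappa^2v'|^2=\kappa^2\bigl(|v'|^2-2v\cdot v'+|v|^2\bigr)=\kappa^2|z-z'|^2 .
\]
Since $h(\xi+y)=2(v-\kappa^2v')\cdot y+(1-\kappa^2)|y|^2$, we have
$2\bigl((v-\kappa^2v')\cdot y\bigr)^+\le h^+(\xi+y)+\kappa^2r^2$ for $y\in B_r$.
Integration over $B_r$ yields
\[
\kappa\,|z-z'|\le C(A+\kappa^2)\,r .
\]
If $1/2\le\kappa\le2$, this bounds $|z-z'|$. If $\kappa>2$, it bounds $|v'|$,
because $|z-z'|\ge|v|-|v'|\ge\kappa|v'|/2$. If $\kappa<1/2$, it bounds $|v|$,
because $|z-z'|\ge|v'|-|v|\ge|v|/(2\kappa)$.
\end{proof}

\subsection{Estimates in measure}
We use Vitali's lemma in the following form \cite[Section 1.5]{EG}: a family of
balls with bounded radii has a countable disjoint subfamily such that each ball
of the family meets a ball of the subfamily of at least half its radius.

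\begin{lemma}\label{key}
There is a universal $M>1$ with the following property. If $u\ge0$ on $\R^n$,
$\cP^-u\le\ve$ in $B_5$ and $\inf_{B_2}u\le\ve$, then
\[
|\{u>1\}\cap B_1|\le C\,|\{\ve<u\le M\}\cap B_5| .
\]
\end{lemma}

\begin{proof}
Call the set on the left $E$ and the set on the right $G$.

(Step 1: a ball for each $z\in E$.) The function $\Phi_{z,\rho}$ is
nondecreasing in $\rho$. It lies below $u$ for small $\rho$, since $u>1$ near
$z$. It does not lie below $u$ for $\rho=4$, since $\Phi_{z,4}>\ve$ on
$\overline B_2$. So there is a largest $\rho\in(0,4)$ such that
$\vp=\Phi_{z,\rho}\le u$ on $\R^n$. We have $\vp(x)=u(x)$ at some
$x\in\overline B_4(z)\subset B_5$, for otherwise $\rho$ could be increased.
As $u\ge0$, we have $|x-z|\le\rho$. By Lemma \ref{touch}$(a)$ and
\eqref{scale},
\[
(\cP_1^-\Phi)\Bigl(\frac{x-z}\rho\Bigr)
+\lambda\rho^\sigma\int_{\R^n}(u-\vp)(x+y)\,d\nu(y)\le\rho^\sigma\ve\le16\ve .
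\]
Lemma \ref{barrier} now shows that $|x-z|<\rho/2$ and that the integral is at
most $C\rho^{-\sigma}$. By Lemma \ref{good} there is $r\in(0,\rho/16]$ with
\begin{equation}\label{flat}
\int_{B_{4r}(x)}(u-\vp)\le C\,r^{n+2}\rho^{-2},\qquad
B_{4r}(x)\subset B_{3\rho/4}(z).
\end{equation}
Thus $u\ge\vp>\ve$ in $B_r(x)$, and the mean of $u$ over $B_r(x)$ is at most a
universal constant, which we call $M/2$; we may take $M>1$. By Chebyshev's
inequality,
\begin{equation}\label{half}
|G\cap B_r(x)|\ge\tfrac12|B_r| .
\end{equation}
Fix one such choice of $\vp,x,r$ for every $z\in E$.

(Step 2: two balls that meet.) Let $z,z'\in E$ have data $\vp,x,r$ and
$\vp',x',r'$. Suppose that $B_{r'}(x')$ meets $B_r(x)$ and that $r'\le2r$, so
that $|x-x'|<3r$. Both functions lie below $u$, so $\vp'\le\vp$ at $x$ and
$\vp'\ge\vp$ at $x'$. Hence they agree at a point $\xi$ of the segment
$[x,x']$. Moreover $B_r(\xi)\subset B_{4r}(x)$ and $(\vp'-\vp)^+\le u-\vp$. By
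\eqref{flat} and Lemma \ref{two}, there is a universal $N$ such that
\begin{equation}\label{three}
\min\{|z-z'|,\ |z-x|,\ |z'-x|\}\le Nr .
\end{equation}
Let $E_1$ be the set of those $z\in E$ whose own data satisfy $|z-x|\le Nr$,
and let $E_2=E\setminus E_1$. If the points $z,z'$ above lie in the same $E_i$,
then
\begin{equation}\label{near}
z'\text{ is within distance }(2N+3)\,r\text{ of $x$ or of $z$.}
\end{equation}
For $i=1$ this holds because $|z'-x|\le Nr'+3r$. For $i=2$ it follows from
\eqref{three}.

(Step 3: covering.) Fix $i$, and apply Vitali's lemma to the balls $B_r(x)$
belonging to points of $E_i$. We get disjoint balls $B_{r_j}(x_j)$, belonging
to points $z_j\in E_i$. By \eqref{near}, the closed balls of radius
$(2N+3)r_j$ about the points $x_j$ and $z_j$ cover $E_i$. By \eqref{half},
their total measure is at most $C\sum_j|G\cap B_{r_j}(x_j)|\le C|G|$.
\end{proof}

\begin{thm}\label{growth}
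There is a universal $C_1>1$ with the following property. If $u\ge0$ on $\R^n$
and $\cP^-u\le f$ in $B_{5r}(z)$ for a constant $f>0$, then
\[
u\le C_1\Bigl(\inf_{B_{2r}(z)}u+fr^\sigma\Bigr)
\]
on a subset of $B_r(z)$ of measure greater than $|B_r|/2$.
\end{thm}

\begin{proof}
By \eqref{scale} and homogeneity we may take $z=0$, $r=1$ and
$\inf_{B_2}u+f=\ve$. Let $t_j=(M/\ve)^j$. Lemma \ref{key} applies to each
$u/t_j$, and the sets $\{\ve t_j<u\le Mt_j\}$ are disjoint. Summing over
$j=1,\dots,k$ gives $k\,|\{u>t_k\}\cap B_1|\le C|B_5|$. Take $k$ large and
$C_1=t_k/\ve$.
\end{proof}

Tails are controlled by the familiar argument of raising a bump of fixed width;
compare \cite{CS,RS}. Only the operator $\cP_1^-$ is used here.

\begin{lemma}\label{tail}
Let $0<r\le1$ and $f\ge0$. If $u\ge0$ on $\R^n$ and $\cP_1^-u\le f$ in
$B_{2r}(z)$, then
\[
(2-\sigma)\int_{\R^n}\frac{u(y)\,dy}{(r+|y-z|)^{n+\sigma}}
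\le C\Bigl(f+J(r)\inf_{B_{r/2}(z)}u\Bigr),
\]
where $J(r)=r^{-\sigma}+r^{-1}\bigl(1+\int_r^1s^{-\sigma}ds\bigr)$.
\end{lemma}

\begin{proof}
Take the largest $a\ge0$ such that $\vp=a\Phi_{z,r}\le u$. Then
$a\le\ve^{-1}\inf_{B_{r/2}(z)}u$, and $\vp$ touches $u$ at some
$x\in\overline B_r(z)$. Lemma \ref{barrier}, \eqref{scale} and \eqref{radius}
give $\cP_1^-\vp\ge-CaJ(r)$. Since $|y-x|\le r+|y-z|$, Lemma \ref{touch}$(a)$
proves the estimate with $u-\vp$ in place of $u$ in the integral. As
$\vp\le a$, the remaining part is at most $Car^{-\sigma}$.
\end{proof}

\section{Regularity theory}\label{reg}

\subsection{Harnack inequality}\label{harnack}

\begin{thm}\label{main}
Let $u\ge0$ on $\R^n$, $R>0$ and $C_0\ge0$. Assume one of the following:

$(1)$ $\cP^-u\le C_0R^{-\sigma}$ and $\cP^+u\ge-C_0R^{-\sigma}$ in $B_{2R}$;

$(2)$ $\sigma\le1$, and $\cP_R^-u\le C_0R^{-\sigma}$ and
$\cP_R^+u\ge-C_0R^{-\sigma}$ in $B_{2R}$.

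\noindent Then \eqref{H} holds with a universal constant.
\end{thm}

\begin{proof}
Rescale to $R=1$, and divide $u$ by any number larger than
$\inf_{B_{1/2}}u+C_0$. We may then assume that $C_0=1$ and that $u(\hat x)<1$
for some $\hat x\in B_{1/2}$. We must show that $u\le C$ in $B_{1/2}$. By Lemma
\ref{tail} with $r=1$,
\begin{equation}\label{L1}
(2-\sigma)\int_{\R^n}\frac{u(y)\,dy}{(1+|y|)^{n+\sigma}}\le C .
\end{equation}

Let $\beta=\max\{n,\log_2(2C_1)\}$ in case (1), and $\beta=2n/\sigma$ in case
(2). Let $x_0\in B_1$ maximize $(1-|x|)^\beta u(x)$ over $\overline B_1$, and
put $d=1-|x_0|$ and $H=u(x_0)$. It suffices to prove that $Hd^\beta\le C$.

Let $0<r\le d/12$. In $B_{6r}(x_0)$ we have
$u\le(1-6r/d)^{-\beta}H\le(1+\gamma r/d)H$, with $\gamma$ universal. Put
$v=(1+\gamma r/d)H-u$ and $w=v^+$. Then $v^-\le u$ on $\R^n$, and $v^-=0$ in
$B_{6r}(x_0)$. If $x\in B_{5r}(x_0)$ and $|y|\ge r$, then $1+|x+y|\le3|y|/r$.
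So \eqref{L1} gives $\int v^-(x+y)\,d\nu(y)\le Cr^{-n-\sigma}$ for such $x$.
Using Lemma \ref{touch}$(b)$, we obtain
\begin{equation}\label{w}
u+w\ge H,\qquad w(x_0)=\gamma rH/d,\qquad
\cP_s^-w\le Cr^{-n-\sigma}\ \text{ in }B_{5r}(x_0).
\end{equation}
The last inequality holds for all $s\le2$ in case (1), and for $s=1$ in case
(2).

(Case 1.) Let $m(x,s)=1+\inf_{B_s(x)}u$. Theorem \ref{growth} gives
\[
m(x,s)\le2C_1\,m(x,2s)\qquad\text{for }x\in B_1,\ s\le1/5 .
\]
In particular $m(x,1/5)\le2C_1\,m(x',1/5)$ if $|x-x'|\le1/5$. Eight such steps
along the segment from $x_0$ to $\hat x$ give $m(x_0,1/5)\le C$. Repeated
doubling of the radius then gives $m(x_0,2r)\le Cr^{-\beta}$. By Theorem
\ref{growth} and \eqref{w}, each of the inequalities
\[
u\le Cr^{-\beta},\qquad w\le C_1\gamma rH/d+Cr^{-n}
\]
holds on more than half of $B_r(x_0)$. At a point where both hold, we find
\[
H\le u+w\le C_1\gamma rH/d+Cr^{-\beta}.
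\]
Choosing $r=cd$ with $c$ small gives $Hd^\beta\le C$.

(Case 2.) Now $2-\sigma\ge1$ and
$J(r)\le r^{-1}(2+\log(1/r))\le Cr^{-1-\sigma/2}$. Average the inequality
$H\le u+w$ over $B_r(x_0)$. Estimating $u$ by \eqref{L1}, and $w$ by Lemma
\ref{tail} and \eqref{w}, we find
\[
H\le Cr^{-n}+Cr^{\sigma/2}H/d .
\]
Choosing $r=(cd)^{2/\sigma}$ with $c$ small gives $Hd^\beta\le C$.
\end{proof}

\begin{cor}[Harnack inequality of Kim and Lee]\label{KLcor}
Let $u\ge0$ on $\R^n$ and $0<R\le1$.

$(a)$ If $1<\sigma_0\le\sigma<2$ and \eqref{mainA} holds, then \eqref{H} holds
with $C=C(n,\lambda,\Lambda,\sigma_0)$.

$(b)$ If $0<\sigma\le1$, \eqref{mainB} holds, and
$D_R^\pm(q)\le bR^{1-\sigma}|q|$ for all $q$, then \eqref{H} holds with
$C=C(n,\lambda,\Lambda,\sigma,b)$.
\end{cor}

\begin{proof}
Part $(a)$ is case (1), by \eqref{subcrit}. Part $(b)$ is case (2) with
$\sigma_0=\sigma$, because $\cP_R^-\le\cM^-_{\fL_0,R,\eta}$ and
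$\cM^+_{\fL_0,R,\eta}\le\cP_R^+$.
\end{proof}

\subsection{H\"older estimates}
The growth lemma gives H\"older continuity by the usual induction on scales
\cite{Si,CS}. By \eqref{subcrit}, the next theorem applies to \eqref{mainA}
whenever $\sigma_0>1$ and $R\le1$.

\begin{thm}\label{holder}
There is a universal $\alpha\in(0,1)$ such that, if $\cP^-u\le C_0R^{-\sigma}$
and $\cP^+u\ge-C_0R^{-\sigma}$ in $B_{2R}$, then
\[
|u(x)-u(x_0)|\le C\,\frac{|x-x_0|^\alpha}{R^\alpha}
\Bigl(\sup_{\R^n}|u|+C_0\Bigr)\qquad\text{for }x,x_0\in B_R .
\]
\end{thm}

\begin{proof}
Assume that $R=1$ and $\sup|u|+C_0\le1$. Let $\theta(s)$ be the oscillation of
$u$ in $B_s(x_0)$. We choose $L\ge10$ and $\alpha\le\sigma_0/2$ below, and
claim that $\theta(s)\le As^\alpha$ for all $s>0$, with $A=2L$. This is clear
for $s\ge1/L$. It is therefore enough to prove it for $s=r\le1/L$, assuming it
for all $s\ge Lr$. In what follows $C$ does not depend on $L$ or $\alpha$.

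Let $v_1=u-\inf_{B_{Lr}(x_0)}u$ and $v_2=\sup_{B_{Lr}(x_0)}u-u$. For
$x\in B_{5r}(x_0)$, the value $v_i^-(x+y)$ is zero if $|y|<Lr/2$, and is at
most $\theta(2|y|)\le A(2|y|)^\alpha$ otherwise. By Lemma \ref{touch}$(b)$,
$\cP^-v_i^+\le CA(Lr)^{\alpha-\sigma}$ in $B_{5r}(x_0)$. The conclusions of
Theorem \ref{growth} for $v_1^+$ and $v_2^+$ hold at a common point of
$B_r(x_0)$. Adding them, we get
\[
\theta(Lr)\le C_1\bigl(\theta(Lr)-\theta(2r)+CAr^\alpha L^{\alpha-\sigma}\bigr).
\]
Hence
$\theta(r)\le Ar^\alpha\bigl[(1-C_1^{-1})L^\alpha+CL^{-\sigma_0/2}\bigr]$.
The bracket is at most $1$ if we first take $L$ large and then $\alpha$ small.
\end{proof}

\subsection{$C^{1,\alpha}$-estimates}
This step is the standard one from \cite{CS}, and we include it for
completeness. Let $\fL$ consist of the operators in $\fL_0$ whose kernels
satisfy
\[
\Bigl|\int_{B_1\setminus B_r}yK(y)\,dy\Bigr|\le br^{1-\sigma},\qquad
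\int_{\R^n\setminus B_{\varrho}}|K(y)-K(y-h)|\,dy\le C_2|h|
\]
for $0<r\le1$ and $|h|<\varrho/2$. The first condition gives
$\cP_r^-\le\cL\le\cP_r^+$ for $r\le1$. For $\sigma_0>1$ it is automatic, with
$b$ as in \eqref{subcrit}, and $\fL$ is then the class $\fL_0^1$ of \cite{KL}.
For $\sigma\le1$ it replaces the condition involving $\eta$. We make no claim
under that condition alone, since the H\"older estimate then fails.

\begin{thm}
There are universal $\varrho,\alpha'>0$ with the following property. Let $\cI$
commute with translations, and let
$\cI v(x)-\cI w(x)\le\sup_{\cL\in\fL}\cL[v-w](x)$ for all bounded $v,w$ that
are $C^2$ near $x$. If $\cI u=0$ in $B_1$, then
$\|u\|_{C^{1,\alpha'}(B_{1/2})}\le C\sup_{\R^n}|u|$, where $C$ depends also on
$C_2$.
\end{thm}

\begin{proof}
Write $\tau_hu=u(\cdot+h)$. We first check that
\begin{equation}\label{diff}
\inf_{\cL\in\fL}\cL[\tau_hu-u]\le0\le\sup_{\cL\in\fL}\cL[\tau_hu-u]
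\qquad\text{in }B_{1-|h|}.
\end{equation}
By symmetry it suffices to treat the second inequality. Let $\vp$ touch
$\tau_hu-u$ from above at $x_0$. We may assume that the contact is strict in a
small ball $\overline B_{2\delta}(x_0)$. Let $(x_k,x_k')$ maximize
$\tau_hu(x)-u(x')-\vp(x)-k|x-x'|^2$ over pairs of points of this ball. Then
$x_k,x_k'\to x_0$. Freezing one variable at a time gives test functions for
$\tau_hu$ at $x_k$ and for $u$ at $x_k'$. Insert them on balls of radius
$s<\delta$, and translate $x_k$ and $x_k'$ to the origin. The resulting
functions $V$ and $U$ satisfy
\[
0\le\cI V(0)-\cI U(0)\le\sup_{\cL\in\fL}\cL[V-U](0),\qquad
\nabla(V-U)(0)=\nabla\vp(x_k).
\]
By maximality, $\mu_1(V-U,0,y)\le\mu_1(\vp,x_k,y)+2k|y|^2\chi_{B_s}(y)$ for
$|y|<\delta$ and large $k$. Let $s\to0$ and then $k\to\infty$. The integrals
over $|y|\ge\delta$ converge uniformly in $\cL$, because $u$ is bounded and
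translation is continuous in $L^1_{\rm loc}$. This proves \eqref{diff}.

Assume that $\sup|u|\le1$. Decrease $\alpha$ so that $(N-1)\alpha<1<N\alpha$
for an integer $N$, and put $\varrho=1/(10N)$. Suppose that
$\|u\|_{C^\gamma(B_s)}\le C$ for some $0\le\gamma<1$ and $1/2<s\le1$; this
holds for $\gamma=0$ and $s=1$. Take a cutoff $\zeta\in C_c^\infty(B_s)$ equal
to $1$ in $B_{s-\varrho}$. For $0<|h|<\varrho/2$ write
\[
|h|^{-\gamma}(\tau_hu-u)=w_1+w_2,\qquad
w_1=|h|^{-\gamma}\bigl(\tau_h(\zeta u)-\zeta u\bigr).
\]
Then $|w_1|\le C$ on $\R^n$. In $B_{s-3\varrho}$ we have $w_2=0$ and, for
$\cL\in\fL$,
\[
|\cL w_2(x)|=|h|^{-\gamma}\Bigl|\int[(1-\zeta)u](x+y)
\bigl(K(y-h)-K(y)\bigr)dy\Bigr|\le C_2 .
\]
By \eqref{diff}, Theorem \ref{holder} applies to $w_1$ in $B_\varrho(x)$ for
every $x\in B_{s-4\varrho}$. It gives
$|u(x+h)-2u(x)+u(x-h)|\le C|h|^{\gamma+\alpha}$. A bounded continuous function
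with such second differences in a ball, where
$\gamma+\alpha\in(0,2)\setminus\{1\}$, is of class $C^{\gamma+\alpha}$ in
smaller balls, with the corresponding estimate \cite[Appendix A]{FR}. Hence
$\|u\|_{C^{\gamma+\alpha}(B_{s-5\varrho})}\le C$. After $N$ steps we obtain the
theorem, with $\alpha'=N\alpha-1$.
\end{proof}

\subsection{Dependence on the drift for $0<\sigma\le1$}
A strong drift in one direction leaves the solution free in the other
directions. For this reason $b$ cannot be replaced by $\eta$ in Corollary
\ref{KLcor}$(b)$.

\begin{prop}\label{counter}
Let $n\ge2$, $0<\sigma\le1$ and $\lambda<\Lambda$. There is $\cL\in\fL_0$ with
the following properties. For each $R<1$, a smooth bounded function with
$|\cL u|\le C_0R^{-\sigma}$ in $B_{2R}$ satisfies \eqref{mainB} with
$\eta=1/2$. Among positive such functions, neither \eqref{H} nor the estimate of
Theorem \ref{holder} holds with constants independent of $R$ as $R\to0$.
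\end{prop}

\begin{proof}
Let $K\,dy=\Lambda\,d\nu$ for $y_1<0$ and $K\,dy=\lambda\,d\nu$ for $y_1>0$.
Then
\[
\cL u(x)=\int\mu_R(u,x,y)K(y)\,dy+\mathfrak b_R\cdot\nabla u(x),\qquad
\mathfrak b_R=-\int_{B_1\setminus B_R}yK(y)\,dy\ne0 .
\]
The first assertion follows with $\cB_R^\pm(q)=\pm\mathfrak b_R\cdot q$.

If $u(x)=v(x/R)$, a change of variables gives
\[
R^\sigma\cL u(Rx)=\cL v(x)+a_R\,\partial_1v(x),\qquad
a_R=c(n)(2-\sigma)(\Lambda-\lambda)\int_1^{1/R}s^{-\sigma}ds .
\]
Since $\sigma\le1$, we have $a_R\to\infty$ as $R\to0$. Fix $k\ge4$ and
$\zeta\in C_c^\infty(\R^n)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_2$. Put
\[
g(x)=\zeta(x)\sin^2(kx_2),\qquad
h(x)=h_0-\zeta(x)\int_0^{x_1}\cL g(s,x_2,\dots,x_n)\,ds,
\]
where the constant $h_0$ is so large that $h\ge1$. In $B_2$ we have
$\partial_1g=0$ and $\partial_1h=-\cL g$. So the smooth, bounded, positive
function $v_R=g+h/a_R$ satisfies
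\[
\cL v_R+a_R\,\partial_1v_R=\cL h/a_R\qquad\text{in }B_2 .
\]
Thus $u=v_R(\cdot/R)$ is admissible with $C_0=\sup|\cL h|/a_R$. As $R\to0$, we
have $C_0\to0$ and $v_R\to g$ uniformly. But $g(0)=0$, while $g=1$ at the point
$\frac{\pi}{2k}e_2\in B_{1/2}$. A uniform inequality \eqref{H} would give
$1\le0$ in the limit. A uniform H\"older estimate would give
$1\le Ck^{-\alpha}$, which fails for large $k$.
\end{proof}

\end{document}
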